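\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Dean--Kawasaki equation with singular interactions]
{A direct proof of well-posedness for the Dean--Kawasaki equation with singular interactions}
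\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Wu and Zhang on the existence and uniqueness of renormalized kinetic solutions to the Dean--Kawasaki equation with correlated noise and singular interactions. It\^o's formula, applied to one explicit smoothing of the minimum of two solutions, yields an $L^1$ stability estimate. This estimate gives pathwise uniqueness, and it shows that approximate solutions form a Cauchy sequence on the original probability space. Neither doubling of variables nor tightness is needed. The proof uses only the Ladyzhenskaya--Prodi--Serrin condition on the kernel, so it also removes the assumption on the divergence of the kernel from the strong well-posedness theorem.
\end{abstract}

\subjclass[2020]{60H15; 35R60}
\keywords{Dean--Kawasaki equation, singular interactions, renormalized kinetic solutions, $L^1$ stability}
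\maketitle

\section{Introduction}

The equation of Dean \cite{Dea96} and Kawasaki \cite{Kaw94} describes the fluctuating density of a large system of diffusing particles. When it is driven by space-time white noise, its only solutions are empirical measures \cite{KLvR19}. For spatially correlated Stratonovich noise and local coefficients, Fehrman and Gess \cite{FG24} built a theory of function-valued solutions. Wang, Wu and Zhang \cite{WWZ} extended this theory to the nonlocal equation
\begin{equation}\label{eq:DK}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\,V(t)*\rho)-\nabla\cdot(\sqrt\rho\circ\dot W^F)
\qquad\text{on }\T\times[0,T],\quad d\ge2 .
\end{equation}
They work with two conditions on the kernel. The first is of Ladyzhenskaya--Prodi--Serrin type.
\begin{description}
\item[Assumption (A1)] $V\in L^{p^*}([0,T];L^p(\T;\R^d))$, where $d<p\le\infty$, $2\le p^*\le\infty$ and $\frac dp+\frac2{p^*}\le1$.
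\item[Assumption (A2)] $\nabla\cdot V\in L^{\nu^*}([0,T];L^\nu(\T))$, where $\frac d2<\nu\le\infty$, $1\le\nu^*\le\infty$ and $\frac d{2\nu}+\frac1{\nu^*}\le1$.
\end{description}
For initial data of finite entropy, their main result \cite[Theorems 1.1 and 1.2]{WWZ} has two parts. Under (A1) there is a probabilistically weak solution, which satisfies the equation at almost every time. Under (A1) and (A2) there is a strong solution, and pathwise uniqueness holds.

We give a simpler proof of both parts, in which (A2) plays no role. The noise $W^F$, the space $\Ent(\T)$ and the notion of solution are those of \cite{WWZ} and are recalled in Section \ref{sec:prelim}.

\begin{theorem}[Uniqueness, cf.\ Theorem \ref{thm:uniq}]\label{thm:main1}
Let $V$ satisfy (A1). Let $\rho_1,\rho_2$ be renormalized kinetic solutions of \eqref{eq:DK}, driven by the same noise and with the same initial datum $\hat\rho\in\Ent(\T)$. Then
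\[
\PP\Big(\sup_{t\in[0,T]}\|\rho_1(t)-\rho_2(t)\|_{L^1(\T)}=0\Big)=1 .
\]
\end{theorem}

\begin{theorem}[Existence, cf.\ Theorem \ref{thm:exist}]\label{thm:main2}
Let $V$ satisfy (A1) and let $\hat\rho\in\Ent(\T)$. Then \eqref{eq:DK} has a probabilistically strong renormalized kinetic solution with initial datum $\hat\rho$. Its paths are continuous in $L^1(\T)$, and the equation holds at every time.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{WWZ}. They also give strong well-posedness for kernels that violate (A2), for instance for every bounded measurable kernel. The Ising--Kac--Kawasaki equation, treated in \cite{WWZ} as an application of the method, is not considered here.

\subsection{Key argument and technical comment}

Let $\rho_1,\rho_2$ be solutions with the same initial datum, and put $b_i=V*\rho_i$. The paper rests on the following estimate, valid for each small $\delta>0$:
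\begin{equation}\label{eq:key}
\|\rho_1(t)-\rho_2(t)\|_{L^1}\le\delta Z_\delta+\frac C\delta\int_0^t\!\int_{\T}(1+\rho_2)|b_1-b_2|^2,
\qquad \E Z_\delta\le C .
\end{equation}
No derivative of $b_1-b_2$ appears, which is why (A2) is not needed. Under (A1), the last space integral is at most $\|\rho_1-\rho_2\|_{L^1}^2$ times an integrable function of time. Using \eqref{eq:key} for all dyadic $\delta$, an argument of Osgood type gives $\rho_1=\rho_2$.

Since mass is conserved, \eqref{eq:key} amounts to a lower bound for $\int\rho_1\wedge\rho_2$. We smooth the function $\xi_1\wedge\xi_2$ in a strip around the diagonal, whose width at height $\xi$ is
\[
r(\xi)=\frac{\delta\,\xi^2}{1+\xi},
\]
and apply It\^o's formula. The inequality $r\le\delta\xi^2$ lets the Fisher information control what is left of the singular It\^o correction. The inequality $r\le\delta\xi$ controls the transport terms. The difference of the drifts is absorbed by the dissipation in the strip, at the price $\xi^2/r=(1+\xi)/\delta$. Very small and very large values of $\rho_i$ are cut off on a logarithmic scale, which costs $\delta$ times the entropy dissipation.

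Because of the cutoff, the proof uses the equation only at levels $\xi\in(e^{-6/\delta},e^{6/\delta})$. It therefore applies without change to approximate equations that differ from \eqref{eq:DK} at other levels. This is how existence is obtained.

\subsection{Comparison with \cite{WWZ}}

(i) \emph{Uniqueness.} The proof in \cite{WWZ} doubles the variables in the kinetic equation and takes four successive limits. It imports the estimates of the error, measure, martingale and cutoff terms from \cite{FG24}, together with the decay of the kinetic measure at $\xi=0$. Here all this is replaced by one application of It\^o's formula and the pointwise inequalities of Lemma \ref{lem:H}.

(ii) \emph{Existence.} The construction in \cite{WWZ} goes through Galerkin approximations, $L^m$ bounds, fractional time regularity, tightness in a specially designed metric, the Jakubowski--Skorokhod theorem, a separate proof of time continuity, and the Gy\"ongy--Krylov lemma. None of these steps occurs here. The approximate equation is monotone in $H^{-1}$, and by \eqref{eq:key} its solutions converge in probability in $C([0,T];L^1(\T))$.

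(iii) \emph{External results.} We use no result of \cite{WWZ} or \cite{FG24}. Beyond standard facts about Sobolev spaces, measures and continuous martingales, we need only the classical variational theorem of Krylov and Rozovskii, stated as Theorem \ref{thm:KR}.

\subsection{Comments on the literature}

The notion of solution, the entropy estimate, and the cancellation between the Stratonovich correction and the quadratic variation are taken from \cite{FG24}. The observation that (A1) matches the Fisher information through the Gagliardo--Nirenberg inequality comes from \cite{WWZ}. We reprove what we need of both in Sections \ref{sec:kernel} and \ref{sec:uniq}.

The closest recent works concern two-dimensional Coulomb kernels, which lie outside (A1). Ji, Sun and Wu \cite{JSW26} construct weak solutions by compactness. Ji \cite{Ji26} proves uniqueness by combining the kinetic comparison of \cite{FG24} with a logarithmic kernel estimate and Osgood's lemma; that argument uses the explicit divergence of the kernel.

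Several of our devices are known in other settings. Dareiotis, Gerencs\'er and Gess \cite{DGG19} and Dareiotis and Gess \cite{DG20} construct entropy solutions as Cauchy limits from an $L^1$ stability estimate, for more regular noise coefficients. Comparison through truncations belongs to the theory of renormalized solutions; see \cite{BM97}, and \cite{SZ19} for the stochastic case. It\^o's formula for a smoothed $L^1$ distance is used for quasilinear equations in \cite{HZ17}, and goes back, like the logarithmic cutoff, to Yamada and Watanabe \cite{YW71}. Keeping the smoothing parameter positive and balancing the errors is Kuznetsov's idea \cite{Kuz76}. Without noise, bounds on the $L^1$ distance by a weighted $L^2$ norm of the difference of the drifts follow from relative entropy \cite{BRS16}. The absorption of a martingale into the dissipation by an exponential supermartingale appears in the entropy estimate of \cite{JSW26}. As far as we know, the test function of Lemma \ref{lem:H} and the estimate \eqref{eq:key} are new.

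\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:kernel} contains the kernel and entropy estimates. In Section \ref{sec:uniq} we prove \eqref{eq:key} and deduce uniqueness. The approximate solutions are constructed in Section \ref{sec:approx}, and their limit is identified in Section \ref{sec:exist}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The torus $\T$ has volume one, $Q_t=\T\times[0,t]$, and $\|\cdot\|_s$ is the norm of $L^s(\T)$. Lebesgue measure is omitted from integrals, and an integral without a domain is over $\T$. For $\varphi=\varphi(x,\xi)$, we write $(\nabla\varphi)(x,\rho)$ for the gradient in the first argument and $\nabla[\varphi(x,\rho)]$ for the gradient of the composition. We use the chain rule for Sobolev functions freely, as well as the fact that their gradients vanish almost everywhere on level sets. Set
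\[
\Psi(\xi)=\xi\log\xi-\xi+1\ge0,\qquad
\Ent(\T)=\Big\{f\in L^1(\T):\ f\ge0,\ \int\Psi(f)<\infty\Big\}.
\]
We fix $\hat\rho\in\Ent(\T)$ and put $m=\int\hat\rho$. Constants $C$ may depend on $d,p,T,V,m,\int\Psi(\hat\rho)$ and the noise. They never depend on the parameters $n$ and $\delta$ introduced below.

\subsection{Assumptions}

Let $(B^k)_{k\in\N}$ be independent $d$-dimensional Brownian motions on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$. There is no loss in assuming the usual conditions. The noise is $W^F=\sum_kf_kB^k$, with $f_k\in C^1(\T)$. As in \cite{WWZ}, the functions
\[
F_1=\sum_kf_k^2,\qquad F_2=\sum_kf_k\nabla f_k,\qquad F_3=\sum_k|\nabla f_k|^2
\]
are continuous, and $\nabla\cdot F_2=\frac12\Delta F_1=0$. A harmonic function on the torus is constant, so $F_1\equiv a$ for some $a\ge0$, and $F_2=\frac12\nabla F_1=0$. Consequently,
\begin{equation}\label{eq:cov}
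\sum_k\nabla(uf_k)\cdot\nabla(u'f_k)=a\,\nabla u\cdot\nabla u'+F_3\,uu'
\qquad\text{for }u,u'\in H^1(\T).
\end{equation}

Assumption (A1) is in force throughout. Put $\bar p=2p/(p-d)$, with $\bar p=2$ if $p=\infty$. Then $2\le\bar p<\infty$ and $\bar p\le p^*$. For $n\in\N\cup\{\infty\}$ let $V_n=V\1_{\{|V|\le n\}}$. For almost every $t$ we have $\|V_n(t)-V(t)\|_p\to0$, also when $p=\infty$. Dominated convergence gives
\begin{equation}\label{eq:Vn}
V_n\to V\qquad\text{in }L^{\bar p}([0,T];L^p(\T)).
\end{equation}

\subsection{Renormalized kinetic solution to the Dean--Kawasaki equation}

Formally, the It\^o form of \eqref{eq:DK} is
\[
\dd\rho=\nabla\cdot\Big[\Big(1+\frac a{8\rho}\Big)\nabla\rho-\rho\,V*\rho\Big]\dd t-\sum_k\nabla(\sqrt\rho f_k)\cdot\dd B^k .
\]
A \emph{kinetic measure} is a random nonnegative locally finite measure $q$ on $\T\times(0,\infty)\times[0,T]$ such that the process
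\[
q(\psi;t):=\int_{\T\times(0,\infty)\times[0,t]}\psi(x,\xi)\,\dd q
\]
is predictable for each $\psi\in C_c^\infty(\T\times(0,\infty))$. The following is the definition of \cite{WWZ}, written with $F_1=a$ and $F_2=0$.

\begin{definition}\label{def:sol}
A \emph{renormalized kinetic solution} of \eqref{eq:DK} with initial datum $\hat\rho$ is a nonnegative predictable process $\rho$, with paths in $C([0,T];L^1(\T))$ and $\rho(0)=\hat\rho$, for which there is a kinetic measure $q$ such that the following hold.
\begin{enumerate}
\item Almost surely, $\int\rho(t)=m$ for all $t$.
\item $\E\int_{Q_T}|\nabla\sqrt\rho|^2<\infty$.
\item Almost surely,
\begin{equation}\label{eq:par}
\delta_0(\xi-\rho)|\nabla\rho|^2\le q\qquad\text{on }\T\times(0,\infty)\times[0,T].
\end{equation}
\item $\liminf_{M\to\infty}\E\,q(\T\times[M,M+1]\times[0,T])=0$.
\item Let $b=V*\rho$. For each $\varphi\in C_c^\infty(\T\times(0,\infty))$, almost surely for all $t$,
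\begin{equation}\label{eq:kin}
\begin{aligned}
\int\!\!\int_0^{\rho(x,s)}\!\varphi\,\dd\xi\,\Big|_{s=0}^{s=t}
={}&-\int_{Q_t}\Big(1+\frac a{8\rho}\Big)\nabla\rho\cdot(\nabla\varphi)(x,\rho)-q(\partial_\xi\varphi;t)\\
&+\frac12\int_{Q_t}F_3\,\rho\,(\partial_\xi\varphi)(x,\rho)-\int_{Q_t}\varphi(x,\rho)\nabla\cdot(\rho b)\\
&-\sum_k\int_0^t\Big(\int\varphi(x,\rho)\nabla(\sqrt\rho f_k)\Big)\cdot\dd B^k .
\end{aligned}
\end{equation}
\end{enumerate}
The solution is \emph{probabilistically strong} if it is adapted to the augmented filtration of $(B^k)$.
\end{definition}

\begin{remark}
In \cite{WWZ}, property (2) is written as a bound by a constant depending on the data. That constant has to involve the entropy of $\hat\rho$, as it does in \cite[Proposition 5.4]{WWZ}. We ask only for finiteness. Proposition \ref{prop:infty} shows that the bound then follows.
\end{remark}

\section{Estimates for the kernel term and the entropy}\label{sec:kernel}

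For $f\ge0$ with $\sqrt f\in H^1(\T)$, write $I(f)=1+\|\nabla\sqrt f\|_2^2$. Such an $f$ lies in $W^{1,1}(\T)$, and $\nabla f=2\sqrt f\,\nabla\sqrt f$. By Young's inequality, for every $\eps>0$,
\begin{equation}\label{eq:young}
I(f)^{d/p}\|V(t)\|_p^2\le\eps I(f)+C_\eps\|V(t)\|_p^{\bar p}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $f\ge0$, $\int f\le m$ and $\sqrt f\in H^1(\T)$. For every $b\in L^p(\T)$,
\begin{equation}\label{eq:GN}
\int(1+f)|b|^2\le C\,I(f)^{d/p}\|b\|_p^2 .
\end{equation}
If $b=V_n(t)*f$ with $n\le\infty$, then $b\in W^{1,p}(\T)$ and
\begin{equation}\label{eq:kernel}
\int f|b|^2\le\eps I(f)+C_\eps\|V(t)\|_p^{\bar p},\qquad
\|\nabla\cdot(fb)\|_1\le C\big(I(f)+\|V(t)\|_p^{\bar p}\big).
\end{equation}
\end{lemma}

\begin{proof}
As $p>d\ge2$, the Gagliardo--Nirenberg inequality gives
\[
\|f\|_{p/(p-2)}=\|\sqrt f\|_{2p/(p-2)}^2\le C\|\sqrt f\|_2^{2-2d/p}\|\sqrt f\|_{H^1}^{2d/p}\le CI(f)^{d/p}.
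\]
Then \eqref{eq:GN} is H\"older's inequality. For $b=V_n(t)*f$ we have $\|b\|_p\le m\|V(t)\|_p$, and the first bound in \eqref{eq:kernel} follows from \eqref{eq:young}. Also $\|\nabla b\|_p\le C\|V(t)\|_p\|\nabla f\|_1\le C\|V(t)\|_pI(f)^{1/2}$. Hence $b\in W^{1,p}\subset L^\infty$, and $\nabla\cdot(fb)=2\sqrt f\,b\cdot\nabla\sqrt f+f\,\nabla\cdot b$. The first summand has $L^1$ norm at most $I(f)+\int f|b|^2$. By \eqref{eq:GN}, the second has $L^1$ norm at most
\[
m^{1/2}\Big(\int f|\nabla\cdot b|^2\Big)^{1/2}\le C\,I(f)^{1/2}\big(I(f)^{d/p}\|V(t)\|_p^2\big)^{1/2}.
\]
We conclude by \eqref{eq:young}.
\end{proof}

Let $f$ and $b=V_n(t)*f$ be as above, and let $\varphi(x,\xi)$ be smooth and constant for large $\xi$. Then $f\varphi(x,f)b\in W^{1,1}$, and integrating its divergence gives
\begin{equation}\label{eq:ibp}
-\int\varphi(x,f)\nabla\cdot(fb)=\int fb\cdot\nabla[\varphi(x,f)] .
\end{equation}
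Thus \eqref{eq:kin} is equivalent to
\begin{equation}\label{eq:kin2}
\begin{aligned}
\int\!\!\int_0^{\rho(x,s)}\!\varphi\,\dd\xi\,\Big|_{s=0}^{s=t}
={}&-\int_{Q_t}\Big[\Big(1+\frac a{8\rho}\Big)\nabla\rho-\rho b\Big]\cdot(\nabla\varphi)(x,\rho)-q(\partial_\xi\varphi;t)\\
&+\int_{Q_t}\Big(\frac12F_3\,\rho+\rho\,b\cdot\nabla\rho\Big)(\partial_\xi\varphi)(x,\rho)\\
&-\sum_k\int_0^t\Big(\int\varphi(x,\rho)\nabla(\sqrt\rho f_k)\Big)\cdot\dd B^k .
\end{aligned}
\end{equation}

We state the entropy estimate in a form that covers both exact and approximate solutions. Let $\mathcal G$ be the set of $g\in C_c^\infty((0,\infty))$ with $0\le g(\xi)\le1/\xi$. For $g\in\mathcal G$ put
\[
\Psi_g(\xi)=\int_1^\xi(\xi-s)g(s)\,\dd s,\qquad\text{so that}\quad\Psi_g''=g,\quad 0\le\Psi_g\le\Psi\ \text{ on }[0,\infty).
\]

\begin{lemma}\label{lem:entropy}
There is a constant $K$, depending only on the data, with the following property. Let $\rho\ge0$ be a process with $\int\rho\le m$ and $\rho\in W^{1,1}(\T)$ for almost every $(\omega,t)$. Let $q$ be a kinetic measure satisfying \eqref{eq:par}, and let $b=V_n*\rho$ with $n\le\infty$. Suppose that
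\begin{equation}\label{eq:enthyp}
\E\,q(g;T)\le\int\Psi(\hat\rho)+\frac T2\|F_3\|_\infty+\E\int_{Q_T}|b||\nabla\rho|<\infty
\qquad\text{for all }g\in\mathcal G .
\end{equation}
Then
\begin{equation}\label{eq:entropy}
4\,\E\int_{Q_T}|\nabla\sqrt\rho|^2\le\E\,q(\xi^{-1};T)\le K .
\end{equation}
\end{lemma}

\begin{proof}
Letting $g\uparrow1/\xi$, we find that $D:=\E\,q(\xi^{-1};T)$ is finite and obeys the bound in \eqref{eq:enthyp}. By \eqref{eq:par}, $4\E\int_{Q_T}|\nabla\sqrt{\rho+\eps}|^2\le D$ for every $\eps>0$. Letting $\eps\to0$ gives the first inequality in \eqref{eq:entropy}. By \eqref{eq:kernel} with $\eps=1$,
\[
\E\int_{Q_T}|b||\nabla\rho|\le\E\int_{Q_T}\big(|\nabla\sqrt\rho|^2+\rho|b|^2\big)\le2\,\E\int_{Q_T}|\nabla\sqrt\rho|^2+C\le\frac D2+C .
\]
Hence $D\le D/2+C$.
\end{proof}

\begin{definition}\label{def:n}
Let $n\in\N\cup\{\infty\}$. An \emph{$n$-solution} is a pair $(\rho,q)$ with the following properties. The process $\rho$ is nonnegative and predictable, has paths in $C([0,T];L^1(\T))$ with constant mass, and starts from $\hat\rho\wedge n$. The measure $q$ is a kinetic measure, and \eqref{eq:par} and \eqref{eq:entropy} hold. Finally, \eqref{eq:kin2} holds with $b=V_n*\rho$ for every $\varphi\in C_c^\infty(\T\times(1/n,n))$.
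\end{definition}

\begin{proposition}\label{prop:infty}
Every renormalized kinetic solution, together with its kinetic measure, is an $\infty$-solution.
\end{proposition}

\begin{proof}
It suffices to verify \eqref{eq:enthyp}. By property (2) and Lemma \ref{lem:kernel}, both $|b||\nabla\rho|$ and $\nabla\cdot(\rho b)$ are integrable on $\Omega\times Q_T$. Fix $g\in\mathcal G$ and put $G(\xi)=\int_0^\xi g$. Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Use $\varphi(\xi)=G(\xi)\theta(\xi-M)$ in \eqref{eq:kin} at $t=T$, and take expectations. The stochastic integral is a square integrable martingale by \eqref{eq:cov}, so it drops out.

Now let $M\to\infty$ along a sequence that realizes property (4). The two terms containing $\theta'$ tend to zero, by (4) and because $\E\int_{Q_T}\rho\1_{\{\rho\ge M\}}\to0$. The other terms converge by dominated convergence. The function $\int_0^\xi G$ differs from $\Psi_g$ by an affine function, and mass is conserved. Together with \eqref{eq:ibp}, this gives
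\[
\E\int\Psi_g(\rho(T))+\E\,q(g;T)=\int\Psi_g(\hat\rho)+\E\int_{Q_T}\rho\,g(\rho)\Big(\frac12F_3+b\cdot\nabla\rho\Big).
\]
Since $0\le\Psi_g\le\Psi$ and $0\le\rho g(\rho)\le1$, we obtain \eqref{eq:enthyp}.
\end{proof}

\section{Uniqueness of renormalized kinetic solutions}\label{sec:uniq}

\subsection{Two auxiliary lemmas}

The first lemma is It\^o's formula with a measure as remainder. Subscripts on $H$ denote derivatives in the variables $\xi_i$.

\begin{lemma}\label{lem:ito}
For $1\le i\le N$, let $v_i$ be an adapted process with paths in $C([0,T];L^2(\T))$. Let $J_i$ and $G_{ik}$, $k\in\N$, be progressively measurable vector fields, and suppose that $v_i$, $\nabla v_i$, $J_i$ and $(\sum_k|G_{ik}|^2)^{1/2}$ belong to $L^2(\Omega\times Q_T)$. Let $\mu_i$ be a random finite signed measure on $Q_T$. Assume that for every $\phi\in C^\infty(\T)$, almost surely for all $t$,
\[
\int v_i\phi\,\Big|_0^t=-\int_{Q_t}J_i\cdot\nabla\phi+\sum_k\int_0^t\Big(\int\phi\,G_{ik}\Big)\cdot\dd B^k+\int_{Q_t}\phi\,\dd\mu_i .
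\]
Let $H\in C^\infty(\T\times\R^N)$ have bounded first and second derivatives. Then, almost surely for all $t$,
\begin{align*}
\int H(x,v)\,\Big|_0^t={}&-\sum_i\int_{Q_t}J_i\cdot\nabla[H_i(x,v)]+\frac12\sum_{i,j,k}\int_{Q_t}H_{ij}(x,v)\,G_{ik}\cdot G_{jk}\\
&+\sum_{i,k}\int_0^t\Big(\int H_i(x,v)G_{ik}\Big)\cdot\dd B^k+\mathcal E_t,
\end{align*}
where $|\mathcal E_t|\le\sum_i\|H_i\|_\infty|\mu_i|(Q_T)$.
\end{lemma}

\begin{proof}
Let $\kappa_L$ be the Fej\'er kernel of order $L$ on $\T$, and write $v^L=\kappa_L*v$, and likewise $J^L$ and $G^L$. Then $v^L$ is a continuous semimartingale in a finite-dimensional space of trigonometric polynomials. The classical It\^o formula gives the asserted identity for $(v^L,J^L,G^L)$, with remainder
\[
\sum_i\int_{Q_t}\kappa_L*[H_i(\cdot,v^L)]\,\dd\mu_i .
\]
This obeys the stated bound, because $\kappa_L\ge0$ has integral one. As $L\to\infty$, the functions $v^L$, $\nabla v^L$, $J^L$ and $G^L$ converge in $L^2(\Omega\times Q_T)$, the last with values in $\ell^2$. The derivatives of $H$ at $(x,v^L)$ converge boundedly in measure. Hence, for fixed $t$, each term other than the remainder converges in probability. The limits are continuous in $t$, so the bound on $\mathcal E_t$ holds for all $t$ at once.
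\end{proof}

The second lemma takes the place of Gronwall's inequality. Its content is that the quantity $E$ needs a definite amount of $\int R$ to cross a typical dyadic scale.

\begin{lemma}\label{lem:osgood}
Let $X$ and $R$ be nonnegative measurable processes, with $X$ bounded and $\E\int_0^TR\le C_0$. Let $E_0\ge0$ be a random variable, and set $E(t)=E_0+\int_0^tRX^2$. Let $j_0<j_1$ be integers. Suppose that for each $j_0\le j<j_1$ there is a random variable $Z_j\ge0$ with $\E Z_j\le C_0$ such that, almost surely,
\[
X(t)\le2^{-j}Z_j+2^jE(t)\qquad\text{for all }t\in[0,T].
\]
Then, for every $\eps>0$,
\[
\PP\Big(\sup_tX(t)>\eps\Big)\le\frac{C_0+1}{2^{j_0}\eps}+\frac{3C_0+2}{(j_1-j_0)^{1/3}}+4^{j_1}\E E_0 .
\]
\end{lemma}

\begin{proof}
If $E(T)\le4^{-j_0}$, then $\sup X\le2^{-j_0}(Z_{j_0}+1)$. By Markov's inequality, it remains to bound the probability of the event $A=\{E_0\le4^{-j_1},\ E(T)>4^{-j_0}\}$ by the middle term.

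Put $N=j_1-j_0$. On $A$, let $t_j$ be the first time at which $E=4^{-j}$, for $j_0\le j\le j_1$. On $[t_{j+1},t_j]$ we have $X\le2^{-j}(Z_j+1)$. Therefore
\[
\frac34\,4^{-j}=E(t_j)-E(t_{j+1})\le4^{-j}(Z_j+1)^2\int_{t_{j+1}}^{t_j}R .
\]
The inequality of arithmetic and geometric means for three numbers gives
\[
N\int_{t_{j+1}}^{t_j}R+2(Z_j+1)\ge3\,(3N/4)^{1/3}\ge N^{1/3}.
\]
Averaging over $j_0\le j<j_1$, we get $\int_0^TR+\frac2N\sum_j(Z_j+1)\ge N^{1/3}$ on $A$. The left-hand side has expectation at most $3C_0+2$.
\end{proof}

\subsection{The test function}

Fix $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $0<\delta\le\frac14$ define the cutoff
\[
S_\delta(\xi)=1+\int_1^\xi\zeta(\delta\log s)\,\dd s,\qquad\xi\ge0 .
\]
It is nonnegative and nondecreasing, and it is the identity on $[e^{-1/\delta},e^{1/\delta}]$. Its derivative has compact support in $(e^{-2/\delta},e^{2/\delta})$. Moreover,
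\begin{equation}\label{eq:S}
0\le S_\delta'\le1,\qquad|S_\delta''(\xi)|\le\frac{C\delta}\xi,\qquad
\xi-\delta\,\xi\log_+\xi\le S_\delta(\xi)\le\xi+\delta .
\end{equation}

\begin{lemma}\label{lem:H}
For each $0<\delta\le\frac14$ there is a smooth function $H:\R^2\to\R$, with bounded first and second derivatives, that has the following properties.
\begin{enumerate}
\item[(a)] On $[0,\infty)^2$ we have $\xi_1\wedge\xi_2-\delta\xi_2(1+\log_+\xi_2)\le H\le\xi_1\wedge\xi_2+\delta$.
\item[(b)] $|H_i|\le C$, and $H_i=0$ unless $\xi_i\in\mathcal K:=[e^{-2/\delta},3e^{2/\delta}]$. Also, $H$ is constant where $\xi_1\wedge\xi_2\le e^{-2/\delta}$.
\item[(c)] On $(0,\infty)^2$ we have $|H_{12}|(\sqrt{\xi_1}-\sqrt{\xi_2})^2\le C\delta\sqrt{\xi_1\xi_2}$.
\item[(d)] On $(0,\infty)^2$ we can write $H_{ij}=-w_iw_j+\mathcal R_{ij}$, where $w_1,w_2$ are bounded and vanish outside $\mathcal K^2$, and
\[
|\mathcal R_{ij}|\le\frac{C\delta}{\sqrt{\xi_i\xi_j}},\qquad\Big(\sum_iw_i\sqrt{\xi_i}\Big)^2\le C\delta .
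\]
Furthermore, for all $b_1,b_2\in\R^d$,
\[
\Big|\sum_iw_i\xi_ib_i\Big|^2\le C\delta\sum_i\xi_i|b_i|^2+\frac C\delta(1+\xi_2)|b_1-b_2|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth convex function $\eta$ with $\eta(z)=z_+$ for $|z|\ge1$. Then $0\le\eta(z)-z_+\le1$, and both $\eta''$ and $\eta_0(z):=\eta(z)-z\eta'(z)$ vanish for $|z|\ge1$. For $\xi_1,\xi_2>0$ set
\[
r=\frac{\delta\,\xi_2^2}{1+\xi_2},\qquad z=\frac{\xi_1-\xi_2}r,\qquad h=\xi_1-r\,\eta(z),\qquad H=S_\delta(h).
\]
With primes on $r$ denoting derivatives in $\xi_2$, we have
\begin{equation}\label{eq:r}
r\le\delta\,(\xi_2\wedge\xi_2^2),\qquad0\le r'\le2r/\xi_2,\qquad0\le r''\le2\delta/\xi_2 .
\end{equation}
Put $\ell_1=1$ and $\ell_2=-1-zr'$. Differentiation gives
\begin{equation}\label{eq:Dh}
h_1=1-\eta'(z),\qquad h_2=\eta'(z)-r'\eta_0(z),\qquad
h_{ij}=-\frac{\eta''(z)}r\,\ell_i\ell_j-r''\eta_0(z)\1_{\{i=j=2\}} .
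\end{equation}

Everywhere, $\xi_1\wedge\xi_2-r\le h\le\xi_1\wedge\xi_2$. Outside the strip $\Sigma=\{|z|\le1\}$ we have $h=\xi_1\wedge\xi_2$. In $\Sigma$ we have $\frac34\xi_2\le\xi_1\le\frac54\xi_2$ and $h\ge\frac12\xi_2$. Thus $h>0$, and
\begin{equation}\label{eq:comp}
h\le\xi_i\le3h\qquad\text{in $\Sigma$, and also wherever }h_i\ne0 .
\end{equation}
We have $H=S_\delta(0)$ when $\xi_1\wedge\xi_2\le e^{-2/\delta}$, and we extend $H$ to $\R^2$ by this constant. Now (a) follows from \eqref{eq:S}, and (b) from $H_i=S_\delta'(h)h_i$ and \eqref{eq:comp}.

By \eqref{eq:Dh}, the decomposition in (d) holds with
\[
w_i=\Big(\frac{S_\delta'(h)\eta''(z)}r\Big)^{1/2}\ell_i,\qquad
\mathcal R_{ij}=S_\delta''(h)h_ih_j-S_\delta'(h)r''\eta_0(z)\1_{\{i=j=2\}} .
\]
The bound on $\mathcal R_{ij}$ follows from \eqref{eq:S}, \eqref{eq:r} and \eqref{eq:comp}. The $w_i$ vanish outside $\Sigma\cap\mathcal K^2$. Together with (b), this shows that the second derivatives of $H$ are bounded.

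In $\Sigma$, the prefactor of $\ell_i$ in $w_i$ is at most $Cr^{-1/2}$, and
\[
|\xi_1-\xi_2|\le r,\qquad|\sqrt{\xi_1}-\sqrt{\xi_2}|\le r/\sqrt{\xi_2},\qquad|z|r'\xi_2\le2r .
\]
Hence $|\sum_i\ell_i\sqrt{\xi_i}|\le3r/\sqrt{\xi_2}$, and so $(\sum_iw_i\sqrt{\xi_i})^2\le Cr/\xi_2\le C\delta$. Similarly, the identity
\[
\sum_i\ell_i\xi_ib_i=(\xi_1-\xi_2)b_1-zr'\xi_2b_2+\xi_2(b_1-b_2)
\]
gives
\[
\Big|\sum_iw_i\xi_ib_i\Big|^2\le Cr\big(|b_1|^2+|b_2|^2\big)+C\,\frac{\xi_2^2}r\,|b_1-b_2|^2 .
\]
Since $r\le\delta\xi_2\le2\delta\xi_1$ in $\Sigma$ and $\xi_2^2/r=(1+\xi_2)/\delta$, this completes (d).

Finally, $H_{12}=0$ outside $\Sigma$, and $|H_{12}|\le C/r$ in $\Sigma$. So the left-hand side of (c) is at most $C\1_\Sigma\,r/\xi_2\le C\delta\xi_2\1_\Sigma\le C\delta\sqrt{\xi_1\xi_2}$.
\end{proof}

\subsection{The stability estimate}

\begin{proposition}\label{prop:stab}
Let $0<\delta\le\frac14$. For $i=1,2$, let $(\rho_i,q_i)$ be an $n_i$-solution with $e^{6/\delta}\le n_i\le\infty$, and put $b_i=V_{n_i}*\rho_i$. There is a random variable $Z_\delta\ge0$ with $\E Z_\delta\le C$ such that, almost surely for all $t$,
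\begin{equation}\label{eq:stab}
\|\rho_1(t)-\rho_2(t)\|_1\le\delta Z_\delta+\frac C\delta\int_{Q_t}(1+\rho_2)|b_1-b_2|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $u_i=\sqrt{\rho_i}$ and $Y=1+\sum_i(|\nabla u_i|^2+\rho_i|b_i|^2)$. By \eqref{eq:entropy} and \eqref{eq:kernel}, $\E\int_{Q_T}Y\le C$.

\smallskip\noindent\textbf{Step 1. Truncation.}
Let $S=S_{\delta/3}$ and $v_i=S(\rho_i)$. The function $\varphi(x,\xi)=\phi(x)S'(\xi)$ is admissible in \eqref{eq:kin2}, because $n_i\ge e^{6/\delta}$. It shows that $v_i$ satisfies the hypotheses of Lemma \ref{lem:ito}, with
\begin{gather*}
J_i=S'(\rho_i)\Big[\Big(1+\frac a{8\rho_i}\Big)\nabla\rho_i-\rho_ib_i\Big],\qquad G_{ik}=-S'(\rho_i)\nabla(u_if_k),\\
\int_{Q_t}\phi\,\dd\mu_i=-q_i(\phi S'';t)+\int_{Q_t}\phi\,\rho_iS''(\rho_i)\Big(\frac12F_3+b_i\cdot\nabla\rho_i\Big).
\end{gather*}
The required integrability holds since $S'$ has compact support in $(0,\infty)$. By \eqref{eq:S},
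\begin{equation}\label{eq:mu}
|\mu_i|(Q_T)\le C\delta\Big(q_i(\xi^{-1};T)+\int_{Q_T}Y\Big).
\end{equation}

\smallskip\noindent\textbf{Step 2. It\^o's formula.}
We apply Lemma \ref{lem:ito} to the function $H$ of Lemma \ref{lem:H}. The map $S$ is the identity near $\mathcal K$, and it sends each component of $[0,\infty)\setminus\mathcal K$ into itself. By Lemma \ref{lem:H}(b), $H$ and its derivatives therefore take the same values at $(v_1,v_2)$ as at $(\rho_1,\rho_2)$. Moreover, $S'(\rho_i)=1$ wherever $H_i$ or $H_{ij}$ is nonzero. Thus $S$ disappears from the formula. All integrands below are understood to be zero where $\rho_1\rho_2=0$, since $H$ is constant near such values.

By \eqref{eq:cov} and $\nabla\rho_i=2u_i\nabla u_i$, the terms that carry the factor $a$ add up to
\[
\frac a2\sum_{i,j}H_{ij}\Big(1-\frac{u_j}{u_i}\Big)\nabla u_i\cdot\nabla u_j
=-\frac a2\,H_{12}\,\frac{(u_1-u_2)^2}{u_1u_2}\,\nabla u_1\cdot\nabla u_2 .
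\]
In the stochastic integral we integrate by parts in $x$. The result is
\begin{equation}\label{eq:itoH}
\int H(\rho_1,\rho_2)\,\Big|_0^t=\int_{Q_t}(A_1+A_2+A_3+A_4)+M_t+\mathcal E_t,
\end{equation}
where $|\mathcal E_t|\le C\sum_i|\mu_i|(Q_T)$ and
\begin{align*}
A_1&=-\sum_{i,j}H_{ij}\nabla\rho_i\cdot\nabla\rho_j,&
A_2&=\sum_{i,j}H_{ij}\,\rho_ib_i\cdot\nabla\rho_j,\\
A_3&=\frac12F_3\sum_{i,j}H_{ij}u_iu_j,&
A_4&=-\frac a2H_{12}\frac{(u_1-u_2)^2}{u_1u_2}\nabla u_1\cdot\nabla u_2,\\
M_t&=\sum_k\int_0^t\Big(\int f_k\Gamma\Big)\cdot\dd B^k,&
\Gamma&=\sum_{i,j}H_{ij}u_i\nabla\rho_j .
\end{align*}

\smallskip\noindent\textbf{Step 3. Pointwise bounds.}
Put $P=\sum_iw_i(\rho_1,\rho_2)\nabla\rho_i$, which is square integrable. Lemma \ref{lem:H}(c),(d) and Young's inequality give
\begin{gather*}
A_1\ge|P|^2-C\delta Y,\qquad
A_2\ge-\frac12|P|^2-C\delta Y-\frac C\delta(1+\rho_2)|b_1-b_2|^2,\\
|A_3|+|A_4|\le C\delta Y,\qquad|\Gamma|^2\le C\delta\big(|P|^2+\delta Y\big).
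\end{gather*}

\smallskip\noindent\textbf{Step 4. The martingale.}
By the Cauchy--Schwarz inequality and the last bound,
\[
\langle M\rangle_t\le a\int_{Q_t}|\Gamma|^2\le\gamma\int_{Q_t}\big(|P|^2+\delta Y\big),\qquad\text{where }\gamma=C\delta>0 .
\]
Let $M^*=\sup_t\big(-M_t-\langle M\rangle_t/(2\gamma)\big)\ge0$. The process $\exp(-M/\gamma-\langle M\rangle/(2\gamma^2))$ is a positive supermartingale starting from $1$. Hence $\PP(M^*>y)\le e^{-y/\gamma}$, and $\E M^*\le\gamma$. By the definition of $M^*$,
\[
M_t\ge-\frac12\int_{Q_t}|P|^2-\frac\delta2\int_{Q_t}Y-M^* .
\]

\smallskip\noindent\textbf{Step 5. Conclusion.}
We insert Steps 3 and 4 in \eqref{eq:itoH}. The terms in $|P|^2$ cancel, and by \eqref{eq:mu},
\[
\int H(\rho_1,\rho_2)\,\Big|_0^t\ge-C\delta\Big(\int_{Q_T}Y+\sum_iq_i(\xi^{-1};T)\Big)-M^*-\frac C\delta\int_{Q_t}(1+\rho_2)|b_1-b_2|^2 .
\]
The first two terms on the right have expectation at least $-C\delta$. At time zero, Lemma \ref{lem:H}(a) and the bound $\int\hat\rho\1_{\{\hat\rho>e^{6/\delta}\}}\le\delta\int\hat\rho\log_+\hat\rho$ give $\int H\ge m-C\delta$. At time $t$, the same lemma gives
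\[
\|\rho_1-\rho_2\|_1\le2m-2\int\rho_1\wedge\rho_2\le2m+2\delta-2\int H(\rho_1,\rho_2).
\]
Together these inequalities prove \eqref{eq:stab}.
\end{proof}

\begin{proposition}\label{prop:cauchy}
For every $\eps>0$ there is $n_0\in\N$ with the following property. If $(\rho_i,q_i)$ is an $n_i$-solution with $n_0\le n_i\le\infty$ for $i=1,2$, then
\[
\PP\Big(\sup_t\|\rho_1(t)-\rho_2(t)\|_1>\eps\Big)\le\eps .
\]
\end{proposition}

\begin{proof}
Let $X=\|\rho_1-\rho_2\|_1\le2m$. Since $b_1-b_2=V_{n_1}*(\rho_1-\rho_2)+(V_{n_1}-V_{n_2})*\rho_2$, we have
\[
\|b_1-b_2\|_p\le\|V\|_pX+m\|V_{n_1}-V_{n_2}\|_p .
\]
By \eqref{eq:GN}, the estimate \eqref{eq:stab} becomes $X(t)\le\delta Z_\delta+\delta^{-1}(E_0+\int_0^tRX^2)$, where
\[
R=C\,I(\rho_2)^{d/p}\|V\|_p^2,\qquad E_0=C\int_0^TI(\rho_2)^{d/p}\|V_{n_1}-V_{n_2}\|_p^2 .
\]
H\"older's inequality and \eqref{eq:entropy} give $\E\int_0^TR\le C$ and $\E E_0\le C\|V_{n_1}-V_{n_2}\|^2_{L^{\bar p}([0,T];L^p)}$. We apply Lemma \ref{lem:osgood}, taking $\delta=2^{-j}$. Choose $j_0\ge2$, and then $j_1$, so that each of the first two terms in its conclusion is at most $\eps/3$. By \eqref{eq:Vn}, we can then choose $n_0\ge\exp(6\cdot2^{j_1})$ so that the third term is at most $\eps/3$.
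\end{proof}

\begin{theorem}\label{thm:uniq}
Under (A1), two renormalized kinetic solutions of \eqref{eq:DK} with the same noise and the same initial datum $\hat\rho\in\Ent(\T)$ are indistinguishable.
\end{theorem}

\begin{proof}
Both are $\infty$-solutions by Proposition \ref{prop:infty}. So the conclusion of Proposition \ref{prop:cauchy} holds for every $\eps>0$.
\end{proof}

\section{Approximation equation}\label{sec:approx}

We use the following special case of the variational theory of Krylov and Rozovskii \cite{KR81}; see \cite[Theorems 4.2.4 and 4.2.5]{LR15}. Here $W$ is a cylindrical Wiener process, and $\mathrm{HS}$ denotes the Hilbert--Schmidt operators from its underlying space into $\sH$.

\begin{theorem}\label{thm:KR}
Let $\sV\subset\sH\subset\sV^*$ be a Gelfand triple of separable Hilbert spaces, and let $v_0\in\sH$.
\begin{enumerate}
\item[(i)] Let $\alpha\in L^2(\Omega\times[0,T];\sV^*)$ and $\beta\in L^2(\Omega\times[0,T];\mathrm{HS})$ be progressively measurable. Suppose that $v=v_0+\int_0^\cdot\alpha\,\dd s+\int_0^\cdot\beta\,\dd W$ belongs to $L^2(\Omega\times[0,T];\sV)$. Then $v$ has continuous paths in $\sH$, and
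\[
\E\|v(t)\|_\sH^2=\|v_0\|_\sH^2+\E\int_0^t\big(2\langle\alpha,v\rangle+\|\beta\|_{\mathrm{HS}}^2\big).
\]
\item[(ii)] Let $\mathcal A:[0,T]\times\sV\to\sV^*$ and $\mathcal B:\sV\to\mathrm{HS}$ be measurable and Lipschitz on $\sV$, uniformly in $t$, with $\mathcal A(\cdot,0)$ bounded. Suppose that for some $c$ and all $t,v,v'$,
\[
2\langle\mathcal A(t,v)-\mathcal A(t,v'),v-v'\rangle+\|\mathcal B(v)-\mathcal B(v')\|_{\mathrm{HS}}^2\le-\|v-v'\|_\sV^2+c\|v-v'\|_\sH^2 .
\]
Then $\dd v=\mathcal A(t,v)\dd t+\mathcal B(v)\dd W$, $v(0)=v_0$, has an adapted solution in $L^2(\Omega\times[0,T];\sV)$.
\end{enumerate}
\end{theorem}

In (ii), the usual coercivity hypothesis follows by taking $v'=0$.

Fix $n\in\N$. For $\xi\in\R$ define the Lipschitz functions
\[
\sigma(\xi)=\min\big(\sqrt n\,\xi_+,\sqrt{\xi_+}\big),\qquad\tau(\xi)=\xi_+\wedge n,\qquad\Phi(\xi)=\xi+\frac a2\int_0^\xi(\sigma')^2 .
\]
On $(1/n,n)$ we have $\sigma=\sqrt\xi$, $\tau=\xi$ and $\Phi'=1+a/(8\xi)$. Let $\pi$ be the projection of $\R^d$ onto the closed ball of radius $nm$, and put $U(t,\rho)=\tau(\rho)\,\pi(V_n(t)*\rho)$. The map $U(t,\cdot)$ is Lipschitz on $L^2(\T)$, with constant $L=nm+n^2$. The approximation equation is
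\begin{equation}\label{eq:approx}
\dd\rho=\big[\Delta\Phi(\rho)-\nabla\cdot U(t,\rho)\big]\dd t-\sum_k\nabla(\sigma(\rho)f_k)\cdot\dd B^k,\qquad\rho(0)=\hat\rho\wedge n .
\end{equation}

\begin{proposition}\label{prop:approx}
For every $n\in\N$ there is an $n$-solution adapted to the augmented filtration of $(B^k)$.
\end{proposition}

\begin{proof}
We work with that filtration.

\smallskip\noindent\textbf{Step 1. Monotonicity in $H^{-1}$.}
Let $\sV$ be the space of mean zero functions in $L^2(\T)$, and let $\sH$ be its completion for the norm $\|(-\Delta)^{-1/2}\cdot\|_2$. For $v\in\sV$ and square integrable $g$, scalar or vector valued as appropriate,
\[
\langle\Delta g,v\rangle=-\int gv,\qquad|\langle\nabla\cdot g,v\rangle|\le\|g\|_2\|v\|_\sH,\qquad\sum_{j=1}^d\|\partial_jg\|_\sH^2\le\|g\|_2^2 .
\]
We regard \eqref{eq:approx} as an equation for $\rho-\int\hat\rho\wedge n\in\sV$, and we write $\mathcal A(t,\rho)$ for its drift. Both coefficients are Lipschitz on $\sV$.

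The Cauchy--Schwarz inequality gives
\[
a\big(\sigma(\xi)-\sigma(\xi')\big)^2\le a(\xi-\xi')\int_{\xi'}^\xi(\sigma')^2=2(\xi-\xi')\big(\Phi(\xi)-\Phi(\xi')\big)-2(\xi-\xi')^2 .
\]
For $y\in\R^d$, write $g^y=g(\cdot+y)$. Since $F_1\equiv a$, all $s,s'\ge0$ satisfy
\[
\sum_k(sf_k^y-s'f_k)^2=a(s-s')^2+ss'\sum_k(f_k^y-f_k)^2\le a(s-s')^2+ss'\|F_3\|_\infty|y|^2 .
\]
Consequently, if $\rho,\rho'\in L^2(\T)$ have the same mean and $v=\rho-\rho'$, then
\begin{equation}\label{eq:mono}
\begin{aligned}
&2\langle\mathcal A(t,\rho)-\mathcal A(t,\rho'),v\rangle+\sum_{k,j}\big\|\partial_j\big(\sigma(\rho)f_k^y-\sigma(\rho')f_k\big)\big\|_\sH^2\\
&\qquad\le-\|v\|_2^2+L^2\|v\|_\sH^2+C|y|^2\big(\|\rho\|_1+\|\rho'\|_1\big).
\end{aligned}
\end{equation}
Taking $y=0$ and using Theorem \ref{thm:KR}(ii), we obtain a solution $\rho\in L^2(\Omega\times Q_T)$ of \eqref{eq:approx} with constant mean.

\smallskip\noindent\textbf{Step 2. Regularity.}
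The drift commutes with translations, so $\rho^y$ solves \eqref{eq:approx} with $f_k^y$ in place of $f_k$ and with translated initial datum. Also $\|\rho^y(0)-\rho(0)\|_\sH\le|y|\,\|\rho(0)\|_2$. Theorem \ref{thm:KR}(i), \eqref{eq:mono} and Gronwall's inequality give
\[
\E\int_0^T\|\rho^y-\rho\|_2^2\le C_n|y|^2 .
\]
Hence $\rho\in L^2(\Omega\times[0,T];H^1(\T))$. The fields
\[
J=\Phi'(\rho)\nabla\rho-U(t,\rho),\qquad G_k=-\nabla(\sigma(\rho)f_k)
\]
are then square integrable in the sense of Lemma \ref{lem:ito}. By Theorem \ref{thm:KR}(i) for the triple $H^1\subset L^2\subset H^{-1}$, the paths of $\rho$ are continuous in $L^2(\T)$.

\smallskip\noindent\textbf{Step 3. The kinetic equation.}
Apply Lemma \ref{lem:ito} with $N=1$ and $\mu=0$, and write $\varphi=\partial_\xi H$. By \eqref{eq:cov}, the terms containing $(\sigma')^2|\nabla\rho|^2$ cancel, and
\begin{equation}\label{eq:itoapprox}
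\begin{aligned}
\int H(x,\rho)\,\Big|_0^t={}&-\int_{Q_t}J\cdot(\nabla\varphi)(x,\rho)+\sum_k\int_0^t\Big(\int\varphi(x,\rho)G_k\Big)\cdot\dd B^k\\
&+\int_{Q_t}(\partial_\xi\varphi)(x,\rho)\Big(-|\nabla\rho|^2+U\cdot\nabla\rho+\frac12F_3\,\sigma(\rho)^2\Big).
\end{aligned}
\end{equation}
We make three choices of $H$.

First, let $H=H(\xi)$ be convex, zero on $[0,\infty)$ and positive on $(-\infty,0)$. Since $\sigma$ and $\tau$ vanish on $(-\infty,0]$, we get $\int H(\rho(t))\le0$. Thus $\rho\ge0$, and $\|\rho(t)\|_1=\int\hat\rho\wedge n\le m$. So $b=V_n*\rho$ satisfies $|b|\le nm$, and $U=\tau(\rho)b$.

Next, let $H=\int_0^\xi\varphi$ with $\varphi\in C_c^\infty(\T\times(1/n,n))$. Then \eqref{eq:itoapprox} is \eqref{eq:kin2}, with the kinetic measure $q=\delta_0(\xi-\rho)|\nabla\rho|^2$.

Finally, let $H=\Psi_g$ with $g\in\mathcal G$, and take expectations at $t=T$. Since $g\sigma^2\le1$, $g\tau\le1$ and $\Psi_g(\hat\rho\wedge n)\le\Psi(\hat\rho)$, we obtain \eqref{eq:enthyp}. Lemma \ref{lem:entropy} then gives \eqref{eq:entropy}.
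\end{proof}

\section{Existence of renormalized kinetic solutions}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Under (A1), for every $\hat\rho\in\Ent(\T)$ there is a probabilistically strong renormalized kinetic solution of \eqref{eq:DK} with initial datum $\hat\rho$. It satisfies \eqref{eq:entropy}.
\end{theorem}

\begin{proof}
Let $(\rho_n,q_n)$ be given by Proposition \ref{prop:approx}, and put $u_n=\sqrt{\rho_n}$ and $b_n=V_n*\rho_n$.

\smallskip\noindent\textbf{Step 1. Convergence of the densities.}
By Proposition \ref{prop:cauchy}, $(\rho_n)$ is Cauchy in probability in $C([0,T];L^1(\T))$. Along a subsequence it converges almost surely to a process $\rho$. This process is nonnegative and continuous, has mass $m$, starts from $\hat\rho$, and is adapted to the augmented filtration of $(B^k)$. In particular it is predictable.

Put $u=\sqrt\rho$ and $b=V*\rho$. We have $|u_n-u|^2\le|\rho_n-\rho|$ and $\|b_n-b\|_2\le\|V\|_p\|\rho_n-\rho\|_1+m\|V_n-V\|_p$. Since the masses are bounded, it follows that
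\[
u_n\to u\quad\text{in }L^2(\Omega;C([0,T];L^2(\T))),\qquad b_n\to b\quad\text{in }L^2(\Omega\times Q_T).
\]
By \eqref{eq:entropy}, $\nabla u_n$ is bounded in $L^2(\Omega\times Q_T)$. So $\nabla u$ belongs to that space, and properties (1) and (2) of Definition \ref{def:sol} hold.

\smallskip\noindent\textbf{Step 2. Passing to the limit.}
Fix $\varphi\in C_c^\infty(\T\times(0,\infty))$. For large $n$, the triple $(\rho_n,q_n,b_n)$ satisfies \eqref{eq:kin2}. We claim that each term other than $q_n(\partial_\xi\varphi;\cdot)$ converges in $L^1(\Omega;C([0,T]))$ to the corresponding term for $(\rho,b)$.

For the left-hand side this is clear. The Lebesgue integrals on the right have the form $\int_{Q_t}\alpha_n$ or $\int_{Q_t}\beta_n\cdot\nabla u_n$. Here $\alpha_n$ and $\beta_n$ are affine in $b_n$, with coefficients that are bounded continuous functions of $(x,\rho_n)$. Thus $\alpha_n\to\alpha$ and $\beta_n\to\beta$ in $L^2(\Omega\times Q_T)$. If $\beta^\eps$ is a spatial mollification of $\beta$, then
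\[
\int(\beta_n\cdot\nabla u_n-\beta\cdot\nabla u)=\int(\beta_n-\beta)\cdot\nabla u_n+\int(\beta-\beta^\eps)\cdot\nabla(u_n-u)-\int(u_n-u)\,\nabla\cdot\beta^\eps .
\]
Letting $n\to\infty$ and then $\eps\to0$, we see that the left-hand side tends to zero in $L^1(\Omega\times[0,T])$.

For the stochastic integral, put $\Theta(x,s)=\int_0^s\varphi(x,y^2)\,\dd y$. Integration by parts gives
\[
\int\varphi(x,u^2)\nabla(uf_k)=\int\Big[\big(u\,\varphi(x,u^2)-\Theta(x,u)\big)\nabla f_k-f_k\,(\nabla\Theta)(x,u)\Big],
\]
and the same holds for $u_n$. As $F_1$ and $F_3$ are bounded, the right-hand side is a Lipschitz function of $u\in L^2(\T)$ with values in $\ell^2$. Doob's inequality completes the proof of the claim. By \eqref{eq:kin2}, the remaining term $q_n(\partial_\xi\varphi;\cdot)$ also converges in $L^1(\Omega;C([0,T]))$.

\smallskip\noindent\textbf{Step 3. The kinetic measure.}
Given $\psi\in C_c^\infty(\T\times(0,\infty))$, let $\varphi_\delta(x,\xi)=S_\delta'(\xi)\int_0^\xi\psi(x,s)\,\dd s$. For small $\delta$, \eqref{eq:S} gives $|\partial_\xi\varphi_\delta-\psi|\le C_\psi\delta/\xi$. By \eqref{eq:entropy},
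\[
\E\sup_t\big|q_n(\psi;t)-q_n(\partial_\xi\varphi_\delta;t)\big|\le C_\psi K\delta\qquad\text{for all }n .
\]
Hence $q_n(\psi;\cdot)$ is Cauchy in $L^1(\Omega;C([0,T]))$.

Choose a countable family of such $\psi$ that contains $S_{1/j}'$ for all $j\ge4$ and, for each $j$, a uniformly dense subset of $C_c^\infty(\T\times(1/j,j))$. Along a further subsequence, almost surely, $q_n(\psi;\cdot)$ converges uniformly for every $\psi$ in the family. For such $\omega$, the measures $q_n$ are uniformly bounded on compact sets. The uniform convergence therefore extends to all $\psi\in C_c(\T\times(0,\infty))$, and the limits are continuous in $t$. Any vague limit point $q$ of $(q_n)$ satisfies
\[
q(\psi;t)=\lim_nq_n(\psi;t)\qquad\text{for all $\psi$ and $t$},
\]
and these relations determine $q$. So $q_n\to q$ vaguely, almost surely. The processes $q(\psi;\cdot)$ are continuous and adapted, so $q$ is a kinetic measure. By Step 2, $(\rho,q)$ satisfies \eqref{eq:kin2}, and hence \eqref{eq:kin}, for all $t$.

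\smallskip\noindent\textbf{Step 4. Properties of $q$.}
Fatou's lemma gives $\E\,q(\xi^{-1};T)\le K$. Therefore
\[
\sum_{M\ge1}\frac1{M+1}\,\E\,q(\T\times[M,M+1]\times[0,T])\le2K,
\]
which implies property (4).

To prove \eqref{eq:par}, fix $\omega$ for which the almost sure convergences above hold. Let $0\le\psi\in C_c(\T\times(0,\infty)\times[0,T])$, and take $\delta$ so small that $S_\delta'(\xi)=1$ on the support of $\psi$. We have $\int_{Q_T}|\nabla S_\delta(\rho_n)|^2\le q_n(S_\delta';T)$, which is bounded in $n$. So $\nabla S_\delta(\rho_n)\to\nabla S_\delta(\rho)$ weakly in $L^2(Q_T)$. The factors $\psi(x,\rho_n,t)^{1/2}$ converge boundedly in measure, so their products with $\nabla S_\delta(\rho_n)$ converge weakly as well. By weak lower semicontinuity of the norm,
\[
\int_{Q_T}\psi(x,\rho,t)|\nabla\rho|^2\le\liminf_n\int_{Q_T}\psi(x,\rho_n,t)|\nabla\rho_n|^2\le\lim_n\int\psi\,\dd q_n=\int\psi\,\dd q .
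\]
This is property (3). Thus $\rho$ is a renormalized kinetic solution, and it satisfies \eqref{eq:entropy} by Proposition \ref{prop:infty}.
\end{proof}

\end{document}
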